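\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\D}{\mathcal{D}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The hyperbolic part in dimension one]{A totally disconnected group of homological dimension one with nonzero hyperbolic part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Burghelea's vanishing problem for the smooth homology of totally disconnected groups. Our main result is the construction of an acyclic totally disconnected group of homological dimension one whose quotient by an infinite cyclic central subgroup has the homology of $\C P^\infty$. Hence finite dimension does not force the hyperbolic groups in Burghelea's formula to vanish. The example is a Polish group which is not locally compact, and we prove that no locally compact example exists in dimension one. For discrete groups of finite dimension we obtain vanishing at every element which has infinite order in an elementary amenable quotient of its centralizer. Burghelea's original conjecture is left open.
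\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask whether finite homological dimension of a totally disconnected group forces its hyperbolic part to vanish. The question comes from cyclic homology. The periodic theories attached to a locally compact totally disconnected group split into an elliptic and a hyperbolic summand. For actions on simplicial complexes, Voigt \cite{Voigt} identified the elliptic summand of equivariant periodic cyclic homology with the theory of Baum and Schneider \cite{BS}. The hyperbolic summand is invisible in that theory, and it is poorly understood even for a discrete group $\Gamma$ acting on a point. According to Burghelea \cite{Burghelea}, the contribution of an element $t$ of infinite order with centralizer $G$ to the periodic cyclic homology of $\C[\Gamma]$ is governed by the groups
\begin{equation}\label{T}
T_*(G,t) = \varprojlim_k H_{* + 2k}(G/\langle t \rangle; \C),
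\end{equation}
where the limit is taken along the Gysin map of the extension $\langle t \rangle \rightarrow G \rightarrow G/\langle t \rangle$. Burghelea conjectured that these groups vanish if $\Gamma$ has a finite classifying space.

Eckmann \cite{Eckmann} proved vanishing for several classes of groups of finite rational homological dimension and for all groups of rational cohomological dimension at most two. Further cases are collected in \cite{EM}. The counterexamples in \cite{Burghelea}, \cite{DH} and \cite{EM} all have infinite homological dimension. For reductive $p$-adic groups and groups acting on buildings we refer to \cite{BB}, \cite{HN}. The Bass conjecture, which would follow from the vanishing of \eqref{T}, has recently been established for all groups in \cite{OpenAI}.

Formula \eqref{T} only involves group homology. It makes sense as soon as there are enough open subgroups for which taking coinvariants of smooth representations is exact. This class of groups contains all locally compact totally disconnected groups, but it is larger. We show that finite dimension does not imply vanishing in this class. More precisely, let $G$ be the group of all order preserving bijections of $\Q$ which commute with $z(x) = x + 1$, equipped with the topology of pointwise convergence on the discrete set $\Q$. Then
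$$
H_n(G;V) = 0 \quad \text{for all } n \geq 2 \text{ and all smooth representations } V,
$$
whereas $T_0(G,z) \cong \C$. It is not surprising that $G/\langle z \rangle$ has the homology of $\C P^\infty$. This is parallel to the computation of the classifying space of the cyclic category \cite{Connes} and of the homology of the homeomorphism group of the circle \cite{Thurston}. The new point is that the homology of $G$ is concentrated in two degrees for \emph{all} coefficients.

We should say plainly that this does not settle Burghelea's conjecture. The group $G$ is not locally compact and has no Haar measure. Our theorem is a statement about the groups \eqref{T} in smooth homology, not about the cyclic homology of a Hecke algebra. The dimension we bound is flat dimension, and outside the locally compact case it may increase on passing to closed subgroups. In particular we obtain no finite dimensional discrete counterexample from the subgroups of $G$.

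The paper is organized as follows. In section \ref{sechom} we set up smooth homology in the generality we need. Section \ref{secgysin} contains the Gysin sequence and the definition of the groups \eqref{T}. In section \ref{secav} we show that point stabilizers in $G$ behave like compact groups with respect to coinvariants. This is a form of a theorem of Isbell and Mitchell \cite{IM}, \cite{Isbell} on exact colimits, and we include a direct proof. The main theorem is proved in section \ref{secmain} by constructing a flat resolution of length one. The splitting used there is an integral with respect to the Euler characteristic \cite{Viro}. The idea of using such integrals in place of Haar measure for automorphism groups of ordered sets is due to Harman and Snowden \cite{HS}, see also \cite{HSS} for the circle. In section \ref{seclc} we return to locally compact groups and prove two vanishing theorems. The first one shows that our example has no locally compact counterpart in dimension one. The second one is a new case of Burghelea's conjecture, obtained by a variant of the hierarchical induction in \cite{Petrosyan}, \cite{ET}.

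\section{Totally disconnected groups and smooth homology}\label{sechom}

By a totally disconnected group we mean a Hausdorff topological group in which the open subgroups form a neighborhood basis of the identity. Local compactness is not assumed. A $G$-module is a complex vector space with a linear action of $G$ such that every vector has open stabilizer. Tensor products are taken over $\C$ and carry the diagonal action. We write $V_G$ for the quotient of $V$ by the span of all vectors $gv - v$. The functor $V \mapsto V_G$ is right exact.

\begin{definition}
A totally disconnected group $U$ is called averaging if $V \mapsto V_U$ is exact on $U$-modules. A totally disconnected group $G$ is called locally averaging if its averaging open subgroups form a neighborhood basis of the identity.
\end{definition}

If $U$ is compact then integration over $U$ identifies $V_U$ with the space of invariants, and $U$ is averaging. Hence locally compact totally disconnected groups are locally averaging.

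Let $G$ be locally averaging. We call a $G$-module $P$ flat if the functor $V \mapsto (P \otimes V)_G$ is exact. Direct sums of flat modules are flat, and so is the tensor product of a flat module with an arbitrary one. For an open subgroup $U$ there is a natural isomorphism
\begin{equation}\label{perm}
(\C[G/U] \otimes V)_G \cong V_U, \qquad gU \otimes v \mapsto g^{-1}v.
\end{equation}
Thus $\C[G/U]$ is flat if $U$ is averaging. Every $G$-module is a quotient of a direct sum of such modules, and the subgroups $U$ may be chosen inside any given open subgroup. In particular the trivial module $\C$ has a flat resolution.

\begin{definition}
Let $P$ be a flat resolution of $\C$. The smooth homology of $G$ with coefficients in a $G$-module $V$ is
$$
H_n(G;V) = H_n((P \otimes V)_G).
$$
The homological dimension $\hd(G)$ is the supremum of all $n$ such that $H_n(G;V) \neq 0$ for some $V$.
\end{definition}

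For locally compact $G$ the modules $\C[G/U]$ with $U$ compact and open are projective, and we obtain the usual left derived functors of coinvariants. For discrete $G$ this is ordinary group homology, and $\hd(G)$ is the rational homological dimension.

We will use the following observation repeatedly. If $P$ is a bounded below complex of flat modules, then the functor $D \mapsto (P \otimes D)_G$ preserves short exact sequences and quasiisomorphisms of bounded below complexes. This is immediate from the spectral sequence of the double complex.

\begin{lemma}\label{basic}
Let $G$ be a locally averaging group.
\begin{itemize}
\item[a)] Smooth homology does not depend on the resolution. Short exact sequences of coefficients induce long exact sequences, and $H_n(G;V) = 0$ for $n > 0$ if $V$ is flat.
\item[b)] If $\hd(G) \leq 1$ and $P_0 \rightarrow \C$ is a surjection with $P_0$ flat, then its kernel is flat.
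\item[c)] If $L \subset G$ is an open subgroup then flat $G$-modules are flat $L$-modules, and $\hd(L) \leq \hd(G)$.
\end{itemize}
\end{lemma}

\proof a) For flat resolutions $P$ and $P'$ the augmentations induce quasiisomorphisms from $(P \otimes P' \otimes V)_G$ to $(P \otimes V)_G$ and to $(P' \otimes V)_G$. The other two assertions follow from the observation above, applied to the flat complexes $P$ and $V$, respectively.

b) Let $K$ be the kernel. Since $P_0 \otimes V$ is flat we have $H_1(G;K \otimes V) \cong H_2(G;V) = 0$ for all $V$. The long exact sequence shows that $V \mapsto (K \otimes V)_G$ is exact.

c) The functor $\ind(W) = \C[G] \otimes_{\C[L]} W$ from $L$-modules to $G$-modules is exact, and $(P \otimes W)_L \cong (P \otimes \ind(W))_G$. This yields the first claim as well as $H_n(L;W) \cong H_n(G;\ind(W))$. \qed

\section{The hyperbolic part}\label{secgysin}

Let $G$ be a locally averaging group. We say that $t \in G$ is hyperbolic if it generates an infinite discrete subgroup. For locally compact $G$ this means that $t$ lies in no compact subgroup, in agreement with \cite{Voigt}. In this section $t$ is a central hyperbolic element, and we put $Z = \langle t \rangle$ and $N = G/Z$.

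Choose an open subgroup $U_0$ with $U_0 \cap Z = 1$. Every open subgroup of $U_0$ is mapped isomorphically onto an open subgroup of $N$, so $N$ is locally averaging. Moreover $Z$ acts freely on $G/U$ for $U \subset U_0$. Hence $\C$ has a flat resolution on which $t - 1$ is injective.

Let $P$ be any such resolution and set $C = P_Z$. For an $N$-module $V$ we have
\begin{equation}\label{descend}
(C \otimes V)_N = (P \otimes V)_G,
\end{equation}
so $C$ consists of flat $N$-modules. The short exact sequence
$$
0 \longrightarrow P \xrightarrow{\; t - 1 \;} P \longrightarrow C \longrightarrow 0
$$
shows that $H_0(C)$ and $H_1(C)$ are both the trivial module $\C$, and that $C$ has no other homology.

\begin{prop}\label{gysin}
For every $N$-module $V$ there is a long exact sequence
$$
\cdots \rightarrow H_n(G;V) \rightarrow H_n(N;V) \xrightarrow{\;S\;} H_{n - 2}(N;V) \rightarrow H_{n - 1}(G;V) \rightarrow \cdots
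$$
\end{prop}

\proof Let $C' \subset C$ be the subcomplex which is zero in degree $0$, consists of the cycles in degree $1$, and agrees with $C$ in higher degrees. Then $C'$ is quasiisomorphic to $\C$ placed in degree $1$, and $C/C'$ is quasiisomorphic to $\C$ placed in degree $0$. Let $Q$ be a flat resolution of $\C$ over $N$ and apply $D \mapsto (Q \otimes D \otimes V)_N$ to the extension $C' \rightarrow C \rightarrow C/C'$. In degree $n$ the outer terms have homology $H_{n - 1}(N;V)$ and $H_n(N;V)$. Since $C$ is flat, the middle term is quasiisomorphic to \eqref{descend} and has homology $H_n(G;V)$. \qed

The map $S$ does not depend on $P$, as one sees by tensoring $P$ with a flat resolution which is free over $\C[Z]$. For discrete groups it is the usual Gysin map.

\begin{definition}
The hyperbolic part of $G$ at $t$ is the $\Z/2$-graded vector space
$$
T_*(G,t) = \varprojlim_k H_{* + 2k}(N;\C),
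$$
where the structure maps are given by $S$.
\end{definition}

Clearly $T_*(G,t) = 0$ if $\hd(N)$ is finite. If $G$ has finite dimension then the dimension of $N$ is subject to the following well-known dichotomy.

\begin{prop}\label{gap}
If $\hd(G) \leq d$ then either $\hd(N) \leq d - 1$ or $\hd(N) = \infty$.
\end{prop}

\proof Assume that $m = \hd(N)$ is finite and choose $V$ with $H_m(N;V) \neq 0$. Since $H_{m + 2}(N;V) = 0$, proposition \ref{gysin} shows that $H_m(N;V)$ embeds into $H_{m + 1}(G;V)$. Hence $m + 1 \leq d$. \qed

\section{Averaging on ordered sets}\label{secav}

In this section and the next one, $G$ denotes the group of all order preserving bijections $g: \Q \rightarrow \Q$ with $g(x + 1) = g(x) + 1$. We write $z \in G$ for the translation by $1$.

A subset $A \subset \Q$ will be called periodic if it is nonempty, satisfies $A + 1 = A$, and has finitely many points in $[0,1)$. The open intervals in $\Q$ between consecutive points of $A$ are the gaps of $A$. They have length at most $1$. We write $G_A$ for the pointwise stabilizer of $A$. These subgroups form a neighborhood basis for the topology of pointwise convergence, and $G$ is a closed subgroup of the symmetric group of the set $\Q$. In particular $G$ is a totally disconnected Polish group. The element $z$ is central, and it is hyperbolic because $\langle z \rangle \cap G_A = 1$.

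We will use the following homogeneity property without further comment. Every order preserving bijection between two periodic sets which commutes with $z$ extends to an element of $G$. Indeed, it suffices to interpolate affinely on the gaps.

The groups $G_A$ are not compact and do not contain nontrivial finite subgroups. Nevertheless one can average over them, provided negative weights are allowed. For an open interval $J = (a,b)$ in $\Q$ with rational endpoints let $C_n(J)$ be the vector space with basis the strictly increasing $n$-tuples in $J$. Thus $C_0(J) = \C$. For $1 \leq j \leq n$ let $d_j: C_n(J) \rightarrow C_{n - 1}(J)$ be the map which omits the $j$th entry.

\begin{lemma}\label{xi}
There are elements $\xi_n(J) \in C_n(J)$ such that $\xi_0(J) = 1$ and $d_j \xi_n(J) = \xi_{n - 1}(J)$ for all $1 \leq j \leq n$. In particular the coefficients of $\xi_n(J)$ sum up to $1$.
\end{lemma}

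\proof We use induction on $n$, for all intervals at once. Let $p$ be the midpoint of $J = (a,b)$. For $i < n$ abbreviate $\alpha_i = \xi_i((a,p))$ and $\beta_i = \xi_i((p,b))$. Writing juxtaposition for the concatenation of tuples, we define
$$
\xi_n(J) = \sum_{i = 1}^{n} \alpha_{i - 1}\, p\, \beta_{n - i} - \sum_{i = 1}^{n - 1} \alpha_i\, \beta_{n - i}.
$$
For $n = 1$ this is the tuple $p$, and the assertion holds. Let $n \geq 2$. In the first sum we distinguish the cases $i < j$, $i = j$ and $i > j$. The induction hypothesis gives
$$
d_j \sum_{i = 1}^{n} \alpha_{i - 1}\, p\, \beta_{n - i} = \sum_{i = 1}^{n - 1} \alpha_{i - 1}\, p\, \beta_{n - 1 - i} + \alpha_{j - 1}\, \beta_{n - j}.
$$
In the second sum we distinguish the cases $i < j$ and $i \geq j$ and obtain
\begin{align*}
d_j \sum_{i = 1}^{n - 1} \alpha_i\, \beta_{n - i}
&= \sum_{i = 1}^{j - 1} \alpha_i\, \beta_{n - 1 - i} + \sum_{i = j - 1}^{n - 2} \alpha_i\, \beta_{n - 1 - i} \\
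&= \sum_{i = 1}^{n - 2} \alpha_i\, \beta_{n - 1 - i} + \alpha_{j - 1}\, \beta_{n - j}.
\end{align*}
The difference of these two expressions is $\xi_{n - 1}(J)$. The last assertion follows by omitting all entries. \qed

\begin{prop}\label{averaging}
The group $G_A$ is averaging for every periodic set $A$. Hence $G$ is locally averaging.
\end{prop}

\proof Let $V' \subset V$ be $G_A$-modules and assume that $v \in V'$ vanishes in $V_{G_A}$. We have to show that $v$ vanishes in $V'_{G_A}$. Write
$$
v = \sum_{i = 1}^r (g_i w_i - w_i)
$$
with $g_i \in G_A$ and $w_i \in V$. Choose a periodic set $B \supset A$ such that $G_B$ fixes all $w_i$, and a periodic set $B'$ containing $B$ and all the sets $g_i B$. Let $J_1, \dots, J_m$ represent the gaps of $A$ modulo translation by $\Z$. Put $k_l = |B \cap J_l|$ and $n_l = |B' \cap J_l|$, and expand
$$
\xi_{n_1}(J_1) \otimes \cdots \otimes \xi_{n_m}(J_m) = \sum_\nu c_\nu x_\nu
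$$
in the standard basis. Each $x_\nu$ consists of one increasing tuple in each $J_l$. Choose $h_\nu \in G_A$ mapping $B' \cap J_l$ onto the $l$th tuple of $x_\nu$ for all $l$, and set $h = \sum_\nu c_\nu h_\nu \in \C[G_A]$.

Let $w$ be a vector fixed by $G_B$. For $u \in G_A$ the vector $uw$ depends only on the tuples $u(B \cap J_l)$, and every family of increasing $k_l$-tuples in the $J_l$ arises in this way. Hence there is a linear map
$$
\phi_w: C_{k_1}(J_1) \otimes \cdots \otimes C_{k_m}(J_m) \rightarrow V
$$
which sends the family of tuples $u(B \cap J_l)$ to $uw$.

Now let $g \in G_A$ satisfy $gB \subset B'$. Then $h_\nu g(B \cap J_l)$ is obtained from the $l$th tuple of $x_\nu$ by omitting certain entries, and the positions of these entries do not depend on $\nu$. Lemma \ref{xi} therefore yields
$$
hgw = \phi_w(\xi_{k_1}(J_1) \otimes \cdots \otimes \xi_{k_m}(J_m)).
$$
The right hand side is independent of $g$. We conclude $h g_i w_i = h w_i$ for all $i$, and hence $hv = 0$. On the other hand $\sum_\nu c_\nu = 1$, so $v$ and $hv$ have the same class in $V'_{G_A}$. \qed

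\section{The main theorem}\label{secmain}

We keep the notation of section \ref{secav} and put $N = G/\langle z \rangle$. In this section we prove the following theorem.

\begin{theorem}\label{main}
The group $G$ is locally averaging and has homological dimension one. Moreover $H_n(G;\C) = 0$ for all $n > 0$. The homology of the quotient $N$ is
$$
H_n(N;\C) \cong
\begin{cases}
\C & n \text{ even}, \\
0 & n \text{ odd},
\end{cases}
$$
and $S: H_{n + 2}(N;\C) \rightarrow H_n(N;\C)$ is an isomorphism for all $n \geq 0$. In particular $\hd(N) = \infty$ and $T_0(G,z) \cong \C$.
\end{theorem}

Let $\C[\Q]$ be the permutation module with basis $\delta_x$ for $x \in \Q$, and let $I$ be the kernel of the augmentation $\C[\Q] \rightarrow \C$. The action of $G$ on $\Q$ is transitive and the stabilizer of $0$ is $G_\Z$. Hence $\C[\Q]$ is flat by proposition \ref{averaging}. Our task is to show that
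\begin{equation}\label{res}
0 \longrightarrow I \longrightarrow \C[\Q] \longrightarrow \C \longrightarrow 0
\end{equation}
is a flat resolution.

Consider the set $X$ of all pairs $(a,b)$ of rational numbers with $a < b < a + 1$. The group $G$ acts transitively on $X$, and the stabilizers are of the form $G_A$. Consequently the functor
$$
E(V) = (\C[X] \otimes V)_G
$$
is exact. We write $[a,b;v]$ for the class of $(a,b) \otimes v$ in $E(V)$. Similarly, for arbitrary $a < b$ we write $\langle a,b;v \rangle$ for the class of $(\delta_b - \delta_a) \otimes v$ in $(I \otimes V)_G$. There is a natural map
$$
\pi: E(V) \rightarrow (I \otimes V)_G, \qquad \pi([a,b;v]) = \langle a,b;v \rangle.
$$

\begin{prop}\label{split}
There is a linear map $\sigma: (I \otimes V)_G \rightarrow E(V)$, natural in the $G$-module $V$, such that $\pi \sigma = \id$.
\end{prop}

\proof Let $v \in V$ and choose a periodic set $A$ such that $G_A$ fixes $v$. Two pairs in the same $G_A$-orbit define the same class $[a,b;v]$. For a gap $J$ of $A$ with endpoints $s < s'$ we therefore have the following two facts.
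\begin{itemize}
\item[a)] The class $[a,b;v]$ is the same for all $a < b$ in $J$. We denote it by $\gamma_J(v)$.
\item[b)] The classes $[s,y;v]$ and $[y,s';v]$ do not depend on $y \in J$.
\end{itemize}
All these pairs belong to $X$ since $J$ has length at most $1$.

It follows that for every $x \in \Q$ the elements
\begin{align*}
\rho(x,v) &= [x,y;v] - [y,y';v], \qquad x < y < y', \\
\lambda(x,v) &= [y,x;v] - [y',y;v], \qquad y' < y < x,
\end{align*}
of $E(V)$ do not depend on $y$ and $y'$, provided these points are sufficiently close to $x$. This description makes no reference to $A$. Hence $\rho(x,v)$ and $\lambda(x,v)$ are linear in $v$ and natural in $V$. An order preserving bijection maps small one-sided neighborhoods of $x$ to small one-sided neighborhoods of its image. Thus we also have
$$
\rho(gx,gv) = \rho(x,v), \qquad \lambda(gx,gv) = \lambda(x,v)
$$
for all $g \in G$. Finally, $\rho(x,v) = \lambda(x,v) = 0$ for $x \notin A$ by a).

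For $a < b$ we may therefore form the finite sum
\begin{equation}\label{sigma}
\sigma((\delta_b - \delta_a) \otimes v) = \sum_{a \leq x < b} \rho(x,v) + \sum_{a < x \leq b} \lambda(x,v).
\end{equation}
If $a < b < c$ then the sum for $(a,c)$ equals the sum for $(a,b)$ plus the sum for $(b,c)$. The vector space $I$ is generated by the elements $\delta_b - \delta_a$ with $a < b$, subject only to this additivity relation. Hence \eqref{sigma} defines a linear map $I \otimes V \rightarrow E(V)$. It is $G$-invariant and natural, and so it induces a natural map $\sigma$ on $(I \otimes V)_G$.

It remains to compute $\pi \sigma$. Choose three points $y < y' < y''$ in a gap $J$ of $A$. The relation $\langle y,y'';v \rangle = \langle y,y';v \rangle + \langle y',y'';v \rangle$ reads $\pi \gamma_J(v) = 2 \pi \gamma_J(v)$. Hence
\begin{equation}\label{generic}
\pi \gamma_J(v) = 0.
\end{equation}
Given $a < b$ we enlarge $A$ so that it contains $a$ and $b$. Let $a = s_0 < s_1 < \cdots < s_m = b$ be the points of $A$ in $[a,b]$, and choose $y_j$ strictly between $s_{j - 1}$ and $s_j$. By b) and \eqref{generic} we have
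$$
\pi \rho(s_{j - 1},v) = \langle s_{j - 1},y_j;v \rangle, \qquad \pi \lambda(s_j,v) = \langle y_j,s_j;v \rangle.
$$
These are the only terms contributing to \eqref{sigma}. We obtain
$$
\pi \sigma \langle a,b;v \rangle = \sum_{j = 1}^m \bigl(\langle s_{j - 1},y_j;v \rangle + \langle y_j,s_j;v \rangle\bigr) = \langle a,b;v \rangle
$$
as desired. \qed

The first sum in \eqref{sigma} is the integral over $[a,b)$ of the step function $x \mapsto [x,x + \varepsilon;v]$, with $\varepsilon$ infinitesimal, for the measure which gives mass $1$ to points and mass $-1$ to open intervals. The second sum is the corresponding integral from the left. Smoothness of $V$ is exactly what makes the integrands step functions.

We can now prove theorem \ref{main}. By proposition \ref{split} the functor $V \mapsto (I \otimes V)_G$ is a natural retract of the exact functor $E$, and hence it is exact. Thus $I$ is flat, and the resolution \eqref{res} gives $\hd(G) \leq 1$. To see that equality holds, let $V = \C[N/U]$ for an averaging open subgroup $U \subset N$. Then $H_2(N;V) = 0$, and $H_0(N;V) = \C$ embeds into $H_1(G;V)$ by proposition \ref{gysin}.

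Next we take $V = \C$. Since $X$ is a single orbit, all classes $[a,b;1]$ coincide. Hence $\rho$, $\lambda$ and $\sigma$ vanish, and $\pi \sigma = \id$ forces $I_G = 0$. Using \eqref{res} we conclude $H_n(G;\C) = 0$ for all $n > 0$. The Gysin sequence now shows that $H_1(N;\C) = 0$ and that $S: H_{n + 2}(N;\C) \rightarrow H_n(N;\C)$ is bijective for all $n \geq 0$. Since $H_0(N;\C) = \C$, the proof of theorem \ref{main} is complete. \qed

The same phenomenon occurs at all rational translations.

\begin{cor}
Let $t \in G$ be the translation by a nonzero rational number. The centralizer $G_t$ of $t$ is locally averaging of homological dimension one, and $T_0(G_t,t) \cong \C$.
\end{cor}

\proof Let $t$ be the translation by $m/n$, written in lowest terms with $n > 0$. Then $G_t$ consists of the order preserving bijections which commute with the translation by $1/n$. Rescaling by $n$ identifies $G_t$ with $G$ as a topological group and maps $t$ to $z^m$. The last step in the proof of theorem \ref{main} only uses that $G$ is acyclic, so it applies to $z^m$ as well. \qed

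Let us also express the result in the language of \cite{Voigt}. The inclusion $I \rightarrow \C[\Q]$ and the map $1 - z: \C[\Q] \rightarrow I$ define an odd operator $\partial$ on $\C[\Q] \oplus I$ with $\partial^2 = \id - z$. This is a paracomplex of flat modules in which the hyperbolic element $z$ plays the role of the symmetry operator. It is not contractible, because its coinvariants are $\C$ in even degree and zero in odd degree.

\section{Locally compact groups}\label{seclc}

In this section $G$ is again an arbitrary group. We show first that local compactness rules out the behaviour found in theorem \ref{main}.

\begin{theorem}\label{dimone}
Let $G$ be a locally compact totally disconnected group with $\hd(G) \leq 1$, and let $t \in G$ be central and hyperbolic. Then $N = G/\langle t \rangle$ is a directed union of compact open subgroups. In particular $\hd(N) = 0$ and $T_*(G,t) = 0$.
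\end{theorem}

\proof Let $U \subset G$ be a compact open subgroup. By lemma \ref{basic} the kernel $K$ of $\C[G/U] \rightarrow \C$ is flat, and $t - 1$ is injective on the resulting resolution of length one. As explained in section \ref{secgysin}, the $N$-module $F = K_{\langle t \rangle}$ is then flat and contains the trivial module as the first homology of the complex of coinvariants. Let $f \in F$ be a nonzero invariant vector.

Assume that $L \subset N$ is a compactly generated open subgroup which is not compact. It is generated by a compact open subgroup $W$ and a finite set $\Sigma$. Let $\D$ be the space of locally constant functions on $L$ with compact support, with $L$ acting by right translations. Integration against a right Haar measure identifies $\D_L$ with $\C$. For $s \in L$ the left translation $(\ell_s \phi)(x) = \phi(s^{-1}x)$ is an automorphism of the module $\D$ which multiplies the integral by a constant $c(s) > 0$. Let $\D_0 \cong \C[L/W]$ be the submodule of all functions fixed by $\ell_w$ for $w \in W$, and consider the equivariant map
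$$
\Delta: \D_0 \rightarrow \bigoplus_{s \in \Sigma} \D, \qquad \Delta(\phi) = (\ell_s \phi - c(s) \phi)_{s \in \Sigma}.
$$
If $\Delta(\phi) = 0$ then the support of $\phi$ is invariant under left multiplication by $W$ and by $\Sigma$, hence by $L$. Being compact, it is empty. Thus $\Delta$ is injective. Since $F$ is flat over $L$ by lemma \ref{basic}, the induced map
$$
F_W \cong (F \otimes \D_0)_L \rightarrow \bigoplus_{s \in \Sigma} (F \otimes \D)_L
$$
is injective as well.

The class of $f \otimes 1_W$ on the left is nonzero, because $f$ is invariant and $W$ is compact. On the other hand, all components of $\Delta(1_W)$ have integral zero and therefore vanish in $\D_L$. As $f$ is invariant, the image of $f \otimes 1_W$ is zero. This is a contradiction.

Hence all compactly generated open subgroups of $N$ are compact. The functor $V \mapsto V_N$ is then a direct limit of exact functors, and $\hd(N) = 0$. \qed

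In higher dimensions we have the following result for discrete groups. Recall from \cite{Kropholler} that $\mathbf{H}\mathfrak{F}$ is the smallest class of groups which contains the finite groups and which contains a group whenever it acts cellularly on a finite dimensional contractible complex with all cell stabilizers in the class. A group belongs to $\mathbf{LH}\mathfrak{F}$ if its finitely generated subgroups belong to $\mathbf{H}\mathfrak{F}$. All elementary amenable groups are in $\mathbf{LH}\mathfrak{F}$.

\begin{theorem}\label{quot}
Let $\Gamma$ be a discrete group with $\hd(\Gamma) \leq d$, and let $t \in \Gamma$ have centralizer $G$. Assume that there is a surjective homomorphism $q: G \rightarrow H$ such that $q(t)$ has infinite order and $H/\langle q(t) \rangle$ belongs to $\mathbf{LH}\mathfrak{F}$. Then $\hd(G/\langle t \rangle) \leq d - 1$, and hence $T_*(G,t) = 0$.
\end{theorem}

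\proof Put $N = G/\langle t \rangle$ and $\bar{H} = H/\langle q(t) \rangle$. For a subgroup $L \subset \bar{H}$ let $N(L)$ be its preimage in $N$. The preimage of $L$ in $G$ has dimension at most $d$ and contains $t$ in its center. By proposition \ref{gap} we therefore have $\hd(N(L)) \leq d - 1$ as soon as $\hd(N(L))$ is finite.

Since $q(t)$ has infinite order, $N(1)$ is isomorphic to the subgroup $\ker(q)$ of $\Gamma$ and has finite dimension. If $L$ is finite then $N(1)$ has finite index in $N(L)$, and the transfer shows that $N(L)$ has finite dimension too.

Assume next that $L$ acts on a contractible complex of dimension $m$, and that $\hd(N(L')) \leq d - 1$ for all cell stabilizers $L'$. The equivariant homology spectral sequence for the induced action of $N(L)$ gives $\hd(N(L)) \leq m + d - 1$. Hence $\hd(N(L)) \leq d - 1$.

By transfinite induction this bound holds for all subgroups $L \subset \bar{H}$ in $\mathbf{H}\mathfrak{F}$, in particular for all finitely generated ones. Homology commutes with directed unions, so it holds for $L = \bar{H}$. \qed

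\begin{cor}
Let $\Gamma$ be a discrete group of finite rational homological dimension, for instance a group with a finite classifying space. If $t \in \Gamma$ has infinite order in some elementary amenable quotient of its centralizer $G$, then $T_*(G,t) = 0$.
\end{cor}

If the Euler class of $H \rightarrow H/\langle q(t) \rangle$ is nilpotent, the vanishing of $T_*(G,t)$ follows by pulling back this class. That is the argument used by Emmanouil \cite{Emmanouil}. In theorem \ref{quot} no such assumption is made, and $H$ may have infinite dimension. Whether $T_*(G,t)$ vanishes for every discrete group $G$ of finite dimension remains open.

\end{document}
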